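\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Cs}{C_{\rm sol}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Dispersion analysis on random meshes]{Dispersion Analysis of FEM for Helmholtz Equation on Random Unstructured Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

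\begin{document}

\begin{abstract}
Dispersion analysis predicts the pollution error of finite element methods for the Helmholtz equation, but it relies on a periodic mesh. We develop it for unstructured simplicial meshes that are random, statistically isotropic and locally generated, such as Delaunay meshes obtained by dart throwing. For every degree $p$ and $d=2,3$, these meshes have a deterministic discrete wave number $k_h$ that does not depend on direction. With high probability, the finite element solution is close to the exact solution with wave number $k_h$. Consequently, shifting one real number, the wave number given to the standard FEM, reduces the pollution error of nontrapping problems from $k(kh)^{2p}$ to $\sqrt{k(kh)^{4p+d}}$, up to a logarithmic factor. This more than doubles the exponent of $kh$ in the classical mesh condition. A lower bound shows that the new exponent is sharp.
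\end{abstract}

\maketitle

\section{Introduction}
The scattering of time-harmonic acoustic waves is commonly modelled by the Helmholtz problem
\begin{align}
-\Delta u-k^2u&=f\quad\text{in }\Omega,\label{eq}\\
\partial_nu+\ii ku&=g\quad\text{on }\Gamma_R,\qquad u=0\quad\text{on }\Gamma_D.\label{bc}
\end{align}
Here $k\ge1$ is the wave number and $\Omega\subset\R^d$ $(d=2,3)$ is a bounded connected domain with $C^\infty$ boundary $\Gamma$. The components of $\Gamma$ are divided into a nonempty absorbing part $\Gamma_R$ and a possibly empty sound-soft part $\Gamma_D$.

The finite element method (FEM) of fixed degree $p$ loses accuracy as $k$ grows with $kh$ fixed. For nontrapping problems this pollution effect is described by
\begin{equation}\label{classical}
\en{u-u_h}_1\le C\big((kh)^p+k(kh)^{2p}\big)C_{f,g}\qquad\text{if }k(kh)^{2p}\text{ is small},
\end{equation}
where $\en{\cdot}_1$ is the energy norm and $C_{f,g}$ is a norm of the data; see \cite{IB,DW,GS}. The second term has the order of the phase difference $|k-k_h|$ between the exact and discrete wave numbers, which is computed from Bloch waves on a periodic mesh \cite{DBB,Ains}.

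Pollution can be removed by letting the degree \cite{MS} or the support of the basis functions \cite{Pet} grow like $\log k$. At fixed cost per unknown, the usual remedy is to tune parameters so that $|k-k_h|$ becomes small. Examples are least-squares stabilization \cite{HH}, optimized stencils \cite{BIPS} and shifted wave numbers \cite{CGX}. On a lattice the phase difference depends on the direction of propagation. This is the source of the obstruction found by Babu\v ska and Sauter \cite{BS}, and it prevents a shift of $k$ alone from improving the order.

Our starting point is the work of Zhou and Wu \cite{ZW}. On Cartesian meshes they found one penalty parameter for the continuous interior penalty FEM that lowers the phase difference to $k(kh)^{2p+2}$. Their experiments show the same gain in the error. This leaves two problems. First, Bloch waves do not define $k_h$ on an unstructured mesh, where parameters are borrowed from a lattice or optimized numerically \cite{LLY}. Second, the passage from a small phase difference to a small error, proved for linear elements in one dimension in \cite{BWZ}, remains an observation in \cite{ZW}. Recent analyses \cite{WZ,WD} also prove bounds of the type \eqref{classical} and see the benefit of tuning in experiments.

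This paper solves both problems on random isotropic meshes. We construct a deterministic, direction-independent discrete wave number with $k-k_h\asymp k(kh)^{2p}$, and prove that the finite element solution approximates the exact solution with wave number $k_h$. It is therefore enough to run the standard FEM with the real wave number $\kappa$ whose discrete wave number is $k$. For nontrapping problems we obtain, with high probability and for all data at once,
\begin{equation}\label{intro}
\en{u-u_h}_1\le C\Big((kh)^p+(1+|\log h|)^{d+6}\sqrt{k(kh)^{4p+d}}\Big)C_{f,g},
\end{equation}
provided the second term in parentheses is small. A fixed accuracy thus needs $k^{d+d/(4p+d)}$ unknowns, up to logarithms, instead of $k^{d+d/(2p)}$. For linear elements in three dimensions this is $k^{24/7}$ instead of $k^{9/2}$. The mesh condition is also weaker than the one predicted in \cite{ZW}, for every $p$. The remaining error is Rayleigh scattering by the mesh, and we show that its order is sharp. We know of no earlier error analysis of the Helmholtz FEM that exploits randomness of the mesh.

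The proof borrows from several sources. We make the Helmholtz form coercive by adding a smoothing operator, as Galkowski and Spence do in \cite{GS}. Square-root cancellation in a random perturbation placed between resolvents is known for random Schr\"odinger operators \cite{Bou,SSW}, and Black, Drogin and Hern\'andez \cite{BDH} derive it from matrix concentration. We follow that idea, using the inequality of \cite{PMT}. Random lattices have also been used before to restore isotropy \cite{CFL,GP}. Our task is to treat the discretization error itself as the random perturbation, to cancel its mean exactly on the characteristic sphere, and to control the boundary, where the mesh is not isotropic.

In \S2 we describe the meshes and the method and define the discrete wave number. \S3 contains the dispersion analysis in $\R^d$. The error estimate is proved in \S4 and the lower bound in \S5. Some technical proofs are placed in the Appendix. The constants $c,C>0$ may depend on $d$, $p$, $\Omega$, the constant $C_0$ of \S2 and the probability exponent $s$ of \S4, but not on $k$, $h$, the data or the realization of the mesh.

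\section{FEM and discrete wave number}

\subsection{Random meshes}
\begin{definition}[Admissible Mesh]\label{defmesh}
A random conforming simplicial mesh $\TT$ of $\R^d$ is admissible if, for some $C_0$, the following hold.
\begin{itemize}
\item[(M1)] Almost surely, every element has diameter at most $C_0$ and contains a ball of radius $1/C_0$.
\item[(M2)] The law of $\TT$ is invariant under translations and rotations.
\item[(M3)] $\TT$ is a measurable function of independent variables $Z_j$, $j\in\mathbb Z^d$, with values in Polish spaces. If $Z_j$ is replaced by an independent copy, all elements not common to the two meshes lie in a ball $B(j,R_j)$, where $R_j\ge1$ and $\PP(R_j>r)\le C_0e^{-r/C_0}$ for all $r>0$.
\end{itemize}
\end{definition}

Dart throwing gives an example. Darts arrive according to a unit Poisson process in $\R^d\times(0,\infty)$, the last coordinate being time. Call $y$ a hole if the open ball $B(y,2)$ contains no point accepted so far. For a small fixed $\delta>0$, accept a dart at $x$ if
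\begin{itemize}
\item[(i)] there is a hole within distance $1$ of $x$, and
\item[(ii)] $x$ is at distance at least $\delta$ from the affine hull of any set of at most $d$ accepted points that lie within distance $4$ of $x$.
\end{itemize}
This is random parking \cite{Pen}, combined with a rule against slivers in the spirit of \cite{Chew,LT}. By the \emph{random splitting} of a mesh we mean the mesh in which each element, independently with probability $1/2$, is divided into $d+1$ simplices at its barycentre.

\begin{lemma}\label{mesh}
The Delaunay mesh of the accepted points is admissible. The random splitting of an admissible mesh is admissible.
\end{lemma}
The proof is in Appendix~\ref{A1}. From now on $\TT$ is any admissible mesh.

\subsection{FEM}
Let $\TT_h=h\TT$. Let $X_h\subset H^1(\R^d)$ be the Lagrange space of degree $p\ge1$ on $\TT_h$, with nodal interpolant $I_h$. Put $V=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_D\}$ and
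\[
\en{v}_m^2=\sum_{j=0}^mk^{2-2j}|v|_{H^j(\Omega)}^2 .
\]
We use any finite-dimensional space $V_h\subset V$, spanned by real functions, such that
\begin{itemize}
\item[(V1)] $\inf_{v_h\in V_h}\en{v-v_h}_1\le C_0(kh)^p\en{v}_{p+1}$ for all $v\in V\cap H^{p+1}(\Omega)$;
\item[(V2)] with $\Omega'=\{x\in\Omega:\dist(x,\Gamma)>1/k\}$, the functions of $V_h$ are polynomials of degree at most $p$ on each element of $\TT_h$ contained in $\Omega'$, and each function of $X_h$ supported in $\Omega'$ belongs to $V_h$.
\end{itemize}
If $\Gamma_D=\emptyset$, one may take $V_h=X_h|_\Omega$. In general the strip $\Omega\setminus\Omega'$ can be fitted to the boundary in any way that respects (V1).

The pairings $(\cdot,\cdot)$ in $L^2$ and $\langle\cdot,\cdot\rangle$ in $L^2(\Gamma_R)$ are taken \emph{bilinear}, and $A^T$ denotes the corresponding transpose. Unmarked norms are $L^2$ norms or operator norms between $L^2$ spaces. The standard FEM with wave number $\kappa$ seeks $u_h\in V_h$ with
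\begin{equation}\label{fem}
\mathcal A_\kappa(u_h,v):=(\nabla u_h,\nabla v)-\kappa^2(u_h,v)+\ii\kappa\langle u_h,v\rangle=(f,v)+\langle g,v\rangle\quad\forall v\in V_h.
\end{equation}
We measure the data and the stability of \eqref{eq}--\eqref{bc} by
\[
C_{f,g}=\sum_{j=0}^{p-1}k^{-j}\|f\|_{H^j(\Omega)}+\|g\|+k^{\frac12-p}\|g\|_{H^{p-1/2}(\Gamma_R)},\qquad
\Cs=1+\sup_{f\ne0,\ g=0}\frac{k\|u\|}{\|f\|}.
\]
We call the problem nontrapping if $\Cs$ is bounded uniformly in $k$. This holds whenever $\Gamma_D=\emptyset$ \cite{BSW}, and for star-shaped configurations with an obstacle \cite{Het}.

\subsection{Discrete wave number}\label{scaling}
The results on $u-u_h$ are stated in the original variables. \emph{Everything else, including all proofs, is written after the dilation $x\mapsto kx$, with the same letters.} The wave number is then $1$, the domain has diameter $O(k)$, and $\en{\cdot}_m$ becomes the $H^m$ norm up to the factor $k^{1-d/2}$. The mesh size and the squared wave number in \eqref{fem} become
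\[
t=kh,\qquad\lambda=\kappa^2/k^2 .
\]
We always assume $\lambda\in[1,\frac32]$ and $t\le t_0$, with $t_0$ small. On $\R^d$ define
\[
P=-\Delta-1,\qquad H=e^{\Delta/12},\qquad K=\sqrt3\,H^2,\qquad S=K^2=3e^{\Delta/3},
\]
\[
b_\lambda(u,v)=(\nabla u,\nabla v)-\lambda(u,v)+(Su,v).
\]
Since $|\xi|^2+3e^{-|\xi|^2/3}\ge\max(3,|\xi|^2)$, the symbol of $b_\lambda$ satisfies
\[
B_\lambda(\xi):=|\xi|^2-\lambda+3e^{-|\xi|^2/3}\ge\tfrac13(1+|\xi|^2).
\]
Let $G_\lambda$ and $G_{\lambda,h}$ be the solution operators of $b_\lambda$ in $H^1(\R^d)$ and in $X_h$, and put
\[
E_\lambda=G_\lambda-G_{\lambda,h},\qquad W=K(G_1-G_{\lambda,h})K .
\]
A wave with $Pu=0$ satisfies $Ku=KG_1K(Ku)$, and a discrete wave satisfies the same identity with $G_{\lambda,h}$ in place of $G_1$. So $W$ measures the mismatch between the two equations.

By (M2), the mean $\E[KE_\lambda K]$ is a radial Fourier multiplier. Its symbol $\mu_\lambda(\xi)$ is smooth, as shown in \S3, and we write $\mu(t,\lambda)$ for its value on $|\xi|=1$. The symbol of $\E W$ is
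\begin{equation}\label{symbol}
m(\xi)=\frac{3(1-\lambda)e^{-|\xi|^2/3}}{B_1(\xi)B_\lambda(\xi)}+\mu_\lambda(\xi).
\end{equation}
It vanishes on the unit sphere exactly when
\begin{equation}\label{disp}
\lambda-1=(\beta+1-\lambda)\,\mu(t,\lambda),\qquad\beta=3e^{-1/3}.
\end{equation}

\begin{definition}[Discrete Wave Number]
We say that $k$ is a discrete wave number of the FEM with wave number $\kappa$ if $t=kh$ and $\lambda=\kappa^2/k^2$ satisfy the dispersion relation \eqref{disp}.
\end{definition}

This relation involves only $d$, $p$ and the law of $\TT$. It does not involve $\Omega$ or the data.

\section{Dispersion analysis in the whole space}
For a weight $\omega>0$ put $\|v\|_{m,\omega}^2=\sum_{|\nu|\le m}\|\omega\,\partial^\nu v\|^2$. The first three lemmas are deterministic and use only (M1).

\begin{lemma}\label{weighted}
There is $\alpha>0$ such that, for every weight with $|\nabla\log\omega|\le\alpha$, every $m\geq 0$ and all $w,w'\in L^2(\R^d)$,
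\begin{gather}
\|G_\lambda Hw\|_{m,\omega}\le C_m\|w\|_{0,\omega},\qquad\|E_\lambda Hw\|_{1,\omega}\le Ct^p\|w\|_{0,\omega},\label{w1}\\
|(E_\lambda Hw,Hw')|\le Ct^{2p}\|w\|_{0,\omega}\|w'\|_{0,1/\omega}.\label{w2}
\end{gather}
The same holds for $\omega=(1+r)^{\pm2}$, if $r\ge0$ and $|\nabla r|\le1$.
\end{lemma}
The proof is in Appendix~\ref{A2}. Gaussian convolutions and their derivatives are bounded in all these weighted spaces, which we use without comment. Define the local norm
\[
[w]_x=\big\|(1+|\cdot-x|)^{-2}w\big\| .
\]

\begin{lemma}\label{pointwise}
Let $z=G_\lambda Hw$ and $e=E_\lambda Hw$. Then $|\partial^\nu z(x)|\le C_\nu[w]_x$, and for almost every $x$,
\[
|e(x)|+|\nabla e(x)|+|Se(x)|\le Ct^p[w]_x .
\]
\end{lemma}
\begin{proof}
Let $B=B(x,1)$ and $B'=B(x,\frac12)$. Lemma~\ref{weighted} and Sobolev embedding give the bound for $z$, and also
\[
\|e\|_{H^1(B)}+\|Se\|_{L^\infty(B)}\le Ct^p[w]_x .
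\]
We use the interior estimate of Schatz and Wahlbin \cite[Theorem 1.2]{SW}: if $v\in C^1(\bar B)$, $v_h\in X_h$, and $(\nabla(v-v_h),\nabla\chi)=0$ for all $\chi\in X_h$ supported in $B$, then for small $t$,
\[
\|v-v_h\|_{W^{1,\infty}(B')}\le C\inf_{\chi\in X_h}\|v-\chi\|_{W^{1,\infty}(B)}+C\|v-v_h\|_{L^2(B)} .
\]
Let $y$ be the Newton potential with $-\Delta y=1_B(\lambda-S)e$. Since $H^1(B)\subset L^4(B)$ and $4>d$, we have $\|y\|_{C^1(\bar B)}\le Ct^p[w]_x$. Galerkin orthogonality shows that the interior estimate applies to $v=z-y$ and $v_h=G_{\lambda,h}Hw$. The choice $\chi=I_hz$ finishes the proof.
\end{proof}

The next lemma says that a local change of the mesh has an effect proportional to the volume of the change. It is the source of the term $d$ in the exponent $4p+d$.

\begin{lemma}\label{change}
Consider two meshes of size $t$ satisfying {\rm(M1)}, whose non-common elements lie in $B(x,Rt)$ with $R\ge1$. Marking the second mesh by primes, we have
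\[
\big|\big((G'_{\lambda,h}-G_{\lambda,h})Hw_1,Hw_2\big)\big|\le CR^{d+4}t^{2p+d}[w_1]_x[w_2]_x .
\]
\end{lemma}
\begin{proof}
Let $z=G_\lambda Hw_1$ and $y=G_\lambda Hw_2$, with Galerkin approximations $z_h,y_h$ and $z_h',y_h'$. By orthogonality,
\begin{align*}
\big((G'_{\lambda,h}-G_{\lambda,h})Hw_1,Hw_2\big)
&=b_\lambda(z-z_h,\,y-I_hy_h')-b_\lambda(z-I_h'z_h,\,y-y_h')\\
&=b_\lambda(z-z_h,\,y_h'-I_hy_h')-b_\lambda(z_h-I_h'z_h,\,y-y_h').
\end{align*}
The function $y_h'-I_hy_h'=(I-I_h)y-(I-I_h)(y-y_h')$ vanishes on all common elements. The interpolant is stable in $W^{1,\infty}$, and $[w]_{x'}\le4R^2[w]_x$ for $x'\in B(x,Rt)$. Hence Lemma~\ref{pointwise} gives
\[
\|y_h'-I_hy_h'\|_{W^{1,1}}\le C(Rt)^dR^2t^p[w_2]_x .
\]
On the same ball, $z-z_h$, $\nabla(z-z_h)$ and $S(z-z_h)$ are bounded by $CR^2t^p[w_1]_x$. This bounds the first term, and the second is symmetric.
\end{proof}

We can now solve the dispersion relation.

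\begin{theorem}\label{dispthm}
For $0<t\le t_0$, equation \eqref{disp} has exactly one root $\lambda(t)\in[1,\frac32]$. It is continuous in $t$, and
\[
ct^{2p}\le\lambda(t)-1\le Ct^{2p}.
\]
For $\lambda=\lambda(t)$ and the weights of Lemma~\ref{weighted},
\begin{equation}\label{Wbound}
|(Ww,w')|\le Ct^{2p}\|w\|_{0,\omega}\|w'\|_{0,1/\omega}.
\end{equation}
Moreover $\E W=QP$, where $Q$ is convolution with a Schwartz function, each seminorm of which is $O(t^{2p})$.
\end{theorem}
\begin{proof}
\textbf{Step 1}. Let $\gamma_x$ be the Gaussian kernel of $H$ centred at $x$. The kernel of $KE_\lambda K$ is $3(E_\lambda H\gamma_y,H\gamma_x)$. By \eqref{w2} with $\omega=e^{\alpha|\cdot-y|}$, this kernel and each of its derivatives are $O(t^{2p}e^{-\alpha|x-y|})$. So $\mu_\lambda$ is a Schwartz function with seminorms $O(t^{2p})$. It is real, since $E_\lambda$ is self-adjoint.

\textbf{Step 2}. Let $\hat w$ be supported in $\frac12\le|\xi|\le2$, and put $z=G_\lambda Kw$ and $e=E_\lambda Kw$. On each element $\tau$, approximate $z$ by a polynomial of degree $p+1$ and use an inverse inequality. The result is
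\[
t^p|z|_{H^{p+1}(\tau)}\le C|e|_{H^1(\tau)}+Ct^{p+1}|z|_{H^{p+2}(\tau)}.
\]
Squaring and summing gives $\|\nabla e\|\ge ct^p\|w\|$ for small $t$. Therefore $(KE_\lambda Kw,\bar w)=b_\lambda(e,\bar e)\ge ct^{2p}\|w\|^2$, and
\[
ct^{2p}\le\mu(t,\lambda)\le Ct^{2p}.
\]

\textbf{Step 3}. We have $\partial_\lambda E_\lambda=G_\lambda^2-G_{\lambda,h}^2$, and $\|E_\lambda\|\le Ct$ by C\'ea's lemma. So $\mu$ is Lipschitz in $\lambda$ with constant $Ct$, and $\lambda\mapsto1+(\beta+1-\lambda)\mu(t,\lambda)$ is a contraction of $[1,\frac32]$. This gives the root and its size.

To see continuity in $t$, dilate by $1/t$. The mesh is then fixed, and $t$ enters only through bounded Fourier multipliers that are norm continuous for $t>0$. Hence $\mu$ is continuous, and so is the fixed point.

\textbf{Step 4}. Since $W=(1-\lambda)KG_1G_\lambda K+KE_\lambda K$, Lemma~\ref{weighted} gives \eqref{Wbound}. The symbol \eqref{symbol} has Schwartz seminorms $O(t^{2p})$ and vanishes on the unit sphere. Thus $m(\xi)/(|\xi|^2-1)$ also has Schwartz seminorms $O(t^{2p})$, and it is the symbol of $Q$.
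\end{proof}

\begin{remark}\label{khrem}
The theorem can be read in two directions.

{\rm(a)} Given $k$, the FEM with wave number $\kappa=k\sqrt{\lambda(kh)}$ has discrete wave number $k$.

{\rm(b)} By the intermediate value theorem, for small $kh$ the FEM with wave number $k$ has a discrete wave number $k_h$. It solves $k=k_h\sqrt{\lambda(k_hh)}$, and
\[
ck(kh)^{2p}\le k-k_h\le Ck(kh)^{2p}.
\]
\end{remark}

From now on $\lambda=\lambda(t)$. The second result of this section controls the fluctuations of $W$. Recall that $|\Omega|\le Ck^d$ after dilation.

\begin{theorem}\label{conc}
Let $A$ be a deterministic linear map from a separable Hilbert space into the functions of $L^2(\R^d)$ supported in $\bar\Omega$. Suppose that $\|A\|\le a$ and $\|1_{B(y,1)}A\|\le a'$ for all $y$. Then for every integer $q\ge1$,
\[
\E\|A^*(W-\E W)A\|^{2q}\le Ck^d\big(Cq^{d+9/2}\,t^{2p+d/2}\,aa'\big)^{2q}.
\]
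\end{theorem}
\begin{proof}
By monotone convergence we may assume that the Hilbert space has finite dimension. We use the matrix Efron--Stein inequality \cite[Theorem 4.2]{PMT}. Let $X$ be a square integrable Hermitian matrix depending on finitely many independent variables $Z=(Z_j)$, and let $X^j$ be its value when $Z_j$ is replaced by an independent copy. Then
\[
\E\tr(X-\E X)^{2q}\le(4q-2)^q\,\E\tr\mathbf V^q,\qquad\mathbf V=\tfrac12\sum_j\E\big[(X-X^j)^2\mid Z\big].
\]
For bounded $X$ this extends to countably many variables: condition on $(Z_j)_{|j|>n}$, let $n\to\infty$, and use backward martingale convergence, the zero-one law and Fatou's lemma.

Take $X=A^*WA$ and $U=HA$. Since $d\le3$, we have $[U\psi]_y\le Ca'\|\psi\|$ for all $y$. Lemma~\ref{change} and (M3) therefore give
\[
\|(X-X^j)\psi\|\le CR_j^{d+4}t^{2p+d}a'\,[U\psi]_{tj}.
\]
Hence $\mathbf V\preceq\sum_jY_jQ_j$, where $Y_j=\E[R_j^{2d+8}\mid Z]$ and
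\[
Q_j=Ct^{4p+2d}(a')^2\,U^*(1+|\cdot-tj|)^{-4}U
\]
is deterministic. We have $\sum_j(1+|x-tj|)^{-4}\le Ct^{-d}$, and the squared Hilbert--Schmidt norm of $H1_\Omega$ is at most $Ck^d$. With $v=Ct^{4p+d}(aa')^2$ it follows that
\[
\sum_jQ_j\preceq vI,\qquad\sum_j\tr Q_j\le Ck^dv .
\]
H\"older's inequality, applied in an eigenbasis of $\sum_jY_jQ_j$, gives
\[
\tr\mathbf V^q\le\tr\Big(\sum_jY_jQ_j\Big)^q\le v^{q-1}\sum_jY_j^q\tr Q_j .
\]
Finally, $\E Y_j^q\le(Cq)^{(2d+8)q}$ by (M3).
\end{proof}

\section{Error estimates on bounded domains}
We now return to \eqref{fem}. Put
\[
L=1+|\log h|,\qquad\sigma=\sqrt{k(kh)^{4p+d}},\qquad\mathcal E=L^{d+6}\big((kh)^{2p}+\sigma\big).
\]
Since $h\le t\le1$, we have $\log k\le L$. In the dilated domain let
\[
r(x)=\dist(x,\R^d\setminus\Omega),\qquad\rho=1+r .
\]
Functions on $\Omega$ are extended by zero before $K$ is applied, and $Kw$ is restricted to $\Omega$ when it serves as a source. On $V$ define the symmetric form
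\[
b_\lambda^\Omega(u,v)=(\nabla u,\nabla v)-\lambda(u,v)+\ii\sqrt\lambda\,\langle u,v\rangle+(Ku,Kv).
\]
We identify data $F=(f,g)$ with the functional $(f,\cdot)+\langle g,\cdot\rangle$, and put $N(F)=\|f\|_{H^{p-1}}+\|g\|_{H^{p-1/2}}$.

\begin{lemma}\label{domain}
We have $|b_\lambda^\Omega(v,\bar v)|\ge c\|v\|_{H^1}^2$ on $V$, and the same holds for $b_1^\Omega$. Let $G^\Omega_\lambda$ and $G^\Omega_{\lambda,h}$ be the solution operators in $V$ and $V_h$, and put
\[
D=G_1^\Omega-G^\Omega_{\lambda,h},\qquad W^\Omega=KDK .
\]
Then
\begin{equation}\label{D}
\|DF\|_{H^1}\le Ct^pN(F),\qquad|F'(DF)|\le Ct^{2p}N(F)N(F').
\end{equation}
In particular, $\|W^\Omega\|\le Ct^{2p}$. If $w$ is supported in $\{r\ge\ell\}$ with $\ell\ge5$, then
\begin{equation}\label{compare}
\|(W^\Omega-W)w\|+\|DKw\|_{L^2(\Gamma)}\le Ce^{-\alpha\ell}\|w\|.
\end{equation}
\end{lemma}

Next we describe the waves on which $W^\Omega$ will act. For $\eta\in[1/k,1]$ and $(\psi,g)\in L^2(\Omega)\times L^2(\Gamma_R)$, let $\phi\in V$ solve the damped problem
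\begin{equation}\label{damped}
(P+\ii\eta)\phi=\eta^{1/2}\psi\ \text{ in }\Omega,\qquad\partial_n\phi+\ii\phi=g\ \text{ on }\Gamma_R,
\end{equation}
and define $A_\eta(\psi,g)=K\phi\in L^2(\R^d)$.

\begin{lemma}\label{waves}
If $\|\psi\|^2+\|g\|^2\le1$, then $\|\phi\|\le C\eta^{-1/2}$, and $w=K\phi$ satisfies
\[
\|w\|\le C\eta^{-1/2},\qquad\|\rho^{-2}w\|\le C,\qquad\|w\|_{L^\infty}\le CL^{1/2}.
\]
Moreover $Pw=Y_1+Y_2$ on $\R^d$, with $\|Y_1\|\le C\eta^{1/2}$ and $\|\rho^2Y_2\|\le C$.
\end{lemma}

These two lemmas are proved in Appendices~\ref{A3} and \ref{A4}. The second says that a wave of norm $\eta^{-1/2}$ has only bounded mass near the boundary, and is at most logarithmically large at any point.

Let $\eta_0$ be the power of two in $[1/k,2/k)$. Let $\mathfrak A$ consist of the identity on $L^2(\R^d)$ and the operators $A_\eta$ with $\eta=1,\frac12,\dots,\eta_0$. This family has at most $CL$ members, each of norm at most $Ck^{1/2}$.

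\begin{lemma}\label{key}
For all $A,A'\in\mathfrak A$ and all boundary data $g$,
\begin{equation}\label{layer}
\|A'^T(W^\Omega-W)A\|\le CL^4t^{2p},\qquad\|A^TKDg\|\le CL^2t^{2p}\|g\|_{H^{p-1/2}}.
\end{equation}
Given $s\ge1$, for small $t$ there is an event $\mathcal G$, determined by $\TT$, with $\PP(\mathcal G)\ge1-h^s$, on which
\begin{equation}\label{eps}
\|A'^TW^\Omega A\|\le\varepsilon:=CL^{d+5}(t^{2p}+\sigma)\qquad\forall A,A'\in\mathfrak A.
\end{equation}
\end{lemma}
\begin{proof}
Let $w$ and $w'$ be images of unit vectors under $A$ and $A'$.

\textbf{Step 1} (the boundary). Choose $\ell=CL\ge5$ with $e^{-\alpha\ell}\le h^{2p+1}$, so that $ke^{-\alpha\ell}\le t^{2p}$. Write $w=w^\flat+w^\sharp$ with $w^\sharp=1_{\{r\ge\ell\}}w$, and split $w'$ in the same way. By Lemma~\ref{waves},
\[
\|w^\flat\|\le CL^2,\qquad\|w^\sharp\|\le Ck^{1/2}.
\]
In $((W^\Omega-W)w,w')$, the terms containing $w^\sharp$ or $w'^\sharp$ are $O(t^{2p})$, by \eqref{compare} and symmetry. The remaining term is $O(L^4t^{2p})$, because $\|W^\Omega\|+\|W\|\le Ct^{2p}$. For the second bound write $(KDg,w)=\langle g,DKw\rangle$, and apply \eqref{D} to $w^\flat$ and \eqref{compare} to $w^\sharp$. This proves \eqref{layer}.

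\textbf{Step 2} (the mean). We claim that $|(\E W\,w,w')|\le Ct^{2p}$. This is clear if $A=A'=I$. Otherwise, by symmetry, we may assume that $A=A_\eta$ and that $A'$ is $I$ or $A_{\eta'}$ with $\eta'\ge\eta$. Then $\|w'\|\le C\eta^{-1/2}$. The operator $Q$ has norm $O(t^{2p})$ on $L^2$, with or without the weight $\rho^2$. So Theorem~\ref{dispthm} and Lemma~\ref{waves} give
\[
|(\E W\,w,w')|=|(QY_1+QY_2,w')|\le Ct^{2p}\big(\eta^{1/2}\|w'\|+\|\rho^{-2}w'\|\big)\le Ct^{2p}.
\]

\textbf{Step 3} (the fluctuation). Outside $\Omega$ we have $\rho=1$. Hence, by \eqref{Wbound} with $\omega=\rho^{\pm2}$, replacing $w,w'$ by $1_\Omega w,1_\Omega w'$ changes $((W-\E W)w,w')$ by $O(t^{2p})$. Apply Theorem~\ref{conc} to the linear map
\[
(\psi,\psi')\mapsto1_\Omega\big(A\psi+\overline{A'\bar\psi'}\big),
\]
for which $a\le Ck^{1/2}$ and $a'\le CL^{1/2}$. Take $q=\lceil(s+d)L\rceil$. By Markov's inequality, outside an event of probability $Ck^de^{-2q}\le Ch^{2s+d}$,
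\[
|((W-\E W)1_\Omega w,1_\Omega w')|\le CL^{d+5}k^{1/2}t^{2p+d/2}=CL^{d+5}\sigma
\]
for all such $w,w'$. A union bound over the $O(L^2)$ pairs $A,A'$ defines $\mathcal G$. The three steps together give \eqref{eps}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\TT$ be an admissible mesh, $p\ge1$ and $s\ge1$. There are $c_0,C>0$ such that the following holds whenever $\Cs\,\mathcal E\le c_0$. Put $\kappa=k\sqrt{\lambda(kh)}$. With probability at least $1-h^s$, for every space $V_h$ satisfying {\rm(V1)--(V2)},
\begin{equation}\label{infsup}
\inf_{0\ne w_h\in V_h}\ \sup_{0\ne v_h\in V_h}\frac{|\mathcal A_\kappa(w_h,v_h)|}{\en{w_h}_1\en{v_h}_1}\ge\frac1{Ck\Cs}.
\end{equation}
On the same event, for all data with $C_{f,g}<\infty$, the solution $u$ of \eqref{eq}--\eqref{bc} and the solution $u_h$ of \eqref{fem} satisfy
\begin{equation}\label{error}
\en{u-u_h}_1\le C\,\Cs\big((kh)^p+\Cs\,\mathcal E\big)C_{f,g}.
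\end{equation}
\end{theorem}
\begin{proof}
The hypothesis makes $t$ small. We work on $\mathcal G$, and put
\[
T=KG_1^\Omega K,\qquad T_h=KG^\Omega_{\lambda,h}K=T-W^\Omega .
\]

\textbf{Step 1} (factorization of the resolvent). Let $\RR_\eta$ be the solution operator of $P+\ii\eta$ in $\Omega$ with homogeneous boundary conditions. It is symmetric, $\|\RR_\eta\|\le1/\eta$, and $\|\RR_0\|\le k\Cs$. The resolvent identity shows that $I-T$ has the inverse
\[
J=I+K\RR_0K .
\]
It also gives
\[
\RR_{\eta'}-\RR_\eta=\ii(\eta-\eta')\,\RR_\eta\big(I+\ii(\eta-\eta')\RR_{\eta'}\big)\RR_\eta .
\]
Use this with $\eta'=\eta/2$ for $\eta=1,\frac12,\dots,2\eta_0$, and with $\eta'=0$ for $\eta=\eta_0$. Since $A_\eta(\psi,0)=\eta^{1/2}K\RR_\eta\psi$, summation yields
\begin{equation}\label{factor}
J=\sum_{A\in\mathfrak A}AM_AA^T .
\end{equation}
Here $M_I=I+K\RR_1K$, and the other $M_A$ act on the component $\psi$ only. We have $\|M_A\|\le C\Cs$ for $A=A_{\eta_0}$, and $\|M_A\|\le C$ otherwise.

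\textbf{Step 2} (stability). Define $\|y\|_*=\max_{A\in\mathfrak A}\|A^Ty\|$, so that $\|y\|\le\|y\|_*\le Ck^{1/2}\|y\|$. From \eqref{eps}, \eqref{factor} and $\|A_\eta\|\le C\eta^{-1/2}$ we get
\begin{equation}\label{contract}
\|W^\Omega Jy\|_*\le CL\Cs\,\varepsilon\|y\|_*\le\tfrac12\|y\|_*,\qquad\|Jy\|\le Ck^{1/2}\Cs\|y\|_*,
\end{equation}
if $c_0$ is small. Hence $I-T_h=(I+W^\Omega J)(I-T)$ is invertible, and
\begin{equation}\label{inverse}
\|(I-T_h)^{-1}y\|\le Ck^{1/2}\Cs\|y\|_* .
\end{equation}
For any right-hand side $F\in V_h'$, problem \eqref{fem} is equivalent to
\[
u_h=G^\Omega_{\lambda,h}(F+Kw_h),\qquad w_h=Ku_h .
\]
Thus $(I-T_h)w_h=KG^\Omega_{\lambda,h}F$, and \eqref{inverse} gives $\|u_h\|_{H^1}\le Ck\Cs\|F\|_{V_h'}$. This is \eqref{infsup}.

\textbf{Step 3} (the exact solution). Let $F=(f,g)$ now denote the dilated data, and put
\[
M=k\|f\|_{H^{p-1}}+k^{1/2}\|g\|_{H^{p-1/2}}.
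\]
This is equivalent to $k^{d/2-1}C_{f,g}$, with $C_{f,g}$ computed in the original variables. Let $\phi$ solve \eqref{damped} with $\eta=\eta_0$ and $\psi=\eta_0^{-1/2}f$. Then $\|\phi\|\le CM$ and $u=\phi+\ii\eta_0\RR_0\phi$, so $\|u\|\le C\Cs M$. Consequently
\begin{equation}\label{exact}
w:=Ku=A_{\eta_0}\big(\eta_0^{-1/2}(f+\ii\eta_0u),\,g\big),
\end{equation}
and the argument of $A_{\eta_0}$ has norm at most $C\Cs k^{-1/2}M$.

\textbf{Step 4} (the error). Since $u=G_1^\Omega(F+Kw)$,
\begin{gather}
u-u_h=D(F+Kw)+G^\Omega_{\lambda,h}K(w-w_h),\label{split}\\
(I-T_h)(w-w_h)=y:=KDf+KDg+W^\Omega w .\label{ydef}
\end{gather}
By \eqref{D}, $\|KDf\|_*\le Ct^{2p}k^{-1/2}M$. By \eqref{layer}, $\|KDg\|_*\le CL^2t^{2p}k^{-1/2}M$. The last term of \eqref{ydef} is bounded by \eqref{eps} and \eqref{exact}. Altogether,
\begin{equation}\label{ybound}
\|y\|_*\le C\Cs\,\varepsilon k^{-1/2}M .
\end{equation}
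So $\|w-w_h\|\le C\Cs^2\varepsilon M$ by \eqref{inverse}. The first term of \eqref{split} has $H^1$ norm at most $Ct^p\Cs M$, by \eqref{D}. Undoing the dilation gives \eqref{error}.
\end{proof}

If $\sigma\le1$, then $t^{4p+d+1}\le h$, and so $L^{d+6}t^{2p}\le Ct^p$. For nontrapping problems \eqref{error} therefore reduces to \eqref{intro}. The theorem also describes the FEM without any shift.

\begin{corollary}\label{standard}
Let the problem be nontrapping, $k\ge2$, and $\mathcal E$ sufficiently small. Let $k_h$ be as in Remark~\ref{khrem}{\rm(b)}, and let $u^{(k_h)}$ solve \eqref{eq}--\eqref{bc} with $k_h$ in place of $k$. With probability at least $1-h^s$, the FEM \eqref{fem} with $\kappa=k$ is uniquely solvable, and
\[
\en{u^{(k_h)}-u_h}_1\le C\big((kh)^p+L^{d+6}\sigma\big)C_{f,g}.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} with $(k_h,k)$ in place of $(k,\kappa)$. Since $\sqrt{2/3}\,k\le k_h\le k$, the norms are equivalent and (V1)--(V2) remain valid.
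\end{proof}

\begin{remark}
{\rm(a)} Corollary~\ref{standard} allows $k(kh)^{2p}$ to be arbitrarily large. Up to the stated remainder, the pollution error is then exactly the effect of replacing $k$ by $k_h$.

{\rm(b)} Theorem~\ref{main} allows trapping. The condition in \cite{GS} is that $\Cs k(kh)^{2p}$ be small. Up to logarithms, $\mathcal E$ is $k(kh)^{2p}$ multiplied by $k^{-1}+k^{-1/2}(kh)^{d/2}$.

{\rm(c)} We have no closed formula for $\lambda(t)$. It is a function of one variable, defined by coercive problems, and needs to be determined only once for a given mesh generator and degree. By \eqref{infsup}, an error $\delta\le c/\Cs$ in $\kappa$ changes $u_h$ by a relative amount of at most $C\Cs\delta$.

{\rm(d)} We do not treat variable coefficients, corners, or sound-hard obstacles.
\end{remark}

\section{Sharpness of the exponent}
We show that the term $\sigma$ is really present in the error. We consider the range in which it exceeds the interpolation error $(kh)^p$.

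\begin{theorem}\label{lower}
Let $\TT$ be the random splitting of an admissible mesh, let the problem be nontrapping, and let $V_h$ depend measurably on $\TT$. There are $c,c_1>0$ such that the following holds if
\[
(kh)^p\le\sigma\le c_1L^{-2d-11}.
\]
For $\kappa=k\sqrt{\lambda(kh)}$, $g=0$ and a suitable deterministic $0\ne f\in C_c^\infty(\Omega)$,
\[
\E\big(1_{\mathcal G}\,k^2\|u-u_h\|^2\big)\ge c\,k(kh)^{4p+d}\,C_{f,g}^2,
\]
where $\mathcal G$ is the event of Theorem~\ref{main} with $s=d+1$.
\end{theorem}
\begin{proof}
For small $c_1$, the hypothesis forces $t$ to be small and $k$ to be large. Fix a smooth function $0\le\zeta\le1$, compactly supported in the original domain and equal to $1$ on a ball $B_0$. In dilated variables take
\[
u(x)=\zeta(x/k)e^{\ii x_1},\qquad f=Pu .
\]
Then $M\le Ck^{d/2}$. Put $\Lambda=\eta_0^{1/2}\RR_{\eta_0}K$, which is the first component of $A_{\eta_0}^T$, and define
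\[
\Xi=\Lambda WKu .
\]

\textbf{Step 1} (reduction to $\Xi$). We use the notation of the proof of Theorem~\ref{main}. Let $y'=(I-T)(w-w_h)$. The identity
\[
\Lambda(I-T)=\eta_0^{1/2}(I-\ii\eta_0\RR_{\eta_0})G_1^\Omega K
\]
gives $\|\Lambda y'\|\le Ck^{-1/2}\|u-u_h\|$. Since $(I+W^\Omega J)y'=y$, \eqref{contract} and \eqref{ybound} give $\|y'-y\|_*\le CL\varepsilon^2k^{-1/2}M$ on $\mathcal G$. By \eqref{layer}, \eqref{exact} and the bound for $KDf$, also $\|\Lambda y-\Xi\|\le CL^4t^{2p}k^{-1/2}M$. Our hypothesis implies $L\varepsilon^2+L^4t^{2p}\le Cc_1\sigma$. Therefore
\begin{equation}\label{reduce}
\|u-u_h\|\ge ck^{1/2}\|\Xi\|-Cc_1\sigma k^{d/2}\qquad\text{on }\mathcal G.
\end{equation}

\textbf{Step 2} (splitting one element). Condition on the mesh before splitting. Let $\tau$ be one of its elements in the ball concentric with $kB_0$ and of half its radius. Denote its barycentre by $x_\tau$. Fix the decisions for all other elements, and write $G^+$ or $G^-$ for $G_{\lambda,h}$ when $\tau$ is or is not split. We claim that
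\begin{equation}\label{gain}
\big((G^+-G^-)Su,S\bar u\big)\ge ct^{2p+d}.
\end{equation}

Let $z=G_\lambda Su$, $z^\pm=G^\pm Su$ and $e=z-z^-$. The two spaces are nested, so the left side of \eqref{gain} equals $b_\lambda(z^+-z^-,\overline{z^+-z^-})$. Let $\pi$ be the Taylor polynomial of degree $p-1$ of $-\Delta e|_\tau$ at $x_\tau$. The function $z$ is the convolution of $u$ with a Schwartz kernel, and $z^-|_\tau$ has degree at most $p$. Hence
\[
|\partial_1^{p-1}\pi|=|\partial_1^{p-1}\Delta z(x_\tau)|=\frac{\beta}{\beta+1-\lambda}+O(1/k)\ge\frac12 ,
\]
and so $\|\pi\|_\infty:=\|\pi\|_{L^\infty(\tau)}\ge ct^{p-1}$. By Lemma~\ref{pointwise}, $-\Delta e+(S-\lambda)e=\pi+O(t^p)$ on $\tau$.

Let $\varphi$ be the piecewise linear hat function of $x_\tau$ in the split element. Then $v=\varphi\bar\pi$ belongs to the larger space, $\|v\|_{H^1}\le Ct^{d/2-1}\|\pi\|_\infty$, and
\[
|b_\lambda(z^+-z^-,v)|=|b_\lambda(e,v)|\ge\int_\tau\varphi|\pi|^2-Ct^{p+d}\|\pi\|_\infty\ge ct^d\|\pi\|_\infty^2 .
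\]
Thus $\|z^+-z^-\|_{H^1}\ge ct^{p+d/2}$, which proves \eqref{gain}.

\textbf{Step 3} (a wave focused at $\tau$). Let $\Sigma$ be the cap of small radius $\delta$ around $(1,0,\dots,0)$ on the unit sphere, and put
\[
\phi_\tau(x)=\zeta(x/k)\,e^{-\ii(x_\tau)_1}\frac1{|\Sigma|}\int_\Sigma e^{-\ii\xi\cdot(x-x_\tau)}\,d\xi .
\]
Then $|\phi_\tau-\bar u|\le\min(2,\delta|x-x_\tau|)$, so $[\phi_\tau-\bar u]_{x_\tau}\to0$ uniformly as $\delta\to0$. Also $[u]_{x_\tau}\le C$. By \eqref{gain} and Lemma~\ref{change}, we can fix $\delta$ so that
\begin{equation}\label{gain2}
\re\big((G^+-G^-)Su,S\phi_\tau\big)\ge ct^{2p+d}.
\end{equation}
Plancherel's theorem on the hyperplanes $x_1=\text{const}$ gives $\|\phi_\tau\|\le Ck^{1/2}$ and $\|P\phi_\tau\|\le Ck^{-1/2}$. Therefore $\psi_\tau=\eta_0^{-1/2}(P+\ii\eta_0)\phi_\tau$ satisfies
\[
\|\psi_\tau\|\le C,\qquad(\Xi,\psi_\tau)=\big((G_1-G_{\lambda,h})Su,S\phi_\tau\big).
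\]

\textbf{Step 4} (summation). Let $\theta_\tau=\pm1$ record whether $\tau$ is split, and let $\E'$ denote expectation given the mesh before splitting. The bound \eqref{gain2} holds for every choice of the other signs. Hence $\|\E'(\theta_\tau\Xi)\|\ge ct^{2p+d}$ for at least $c(k/t)^d$ elements $\tau$. The signs are orthonormal, so Bessel's inequality gives
\[
\E\|\Xi\|^2\ge c(k/t)^dt^{4p+2d}=ck^dt^{4p+d}.
\]
We always have $\|\Xi\|^2\le Ck^{d+1}t^{4p}$. So the complement of $\mathcal G$ contributes at most $Ct^{4p+d+1}$, and $k\,\E(1_{\mathcal G}\|\Xi\|^2)\ge c\sigma^2k^d$. For small $c_1$, \eqref{reduce} now yields $\E(1_{\mathcal G}\|u-u_h\|^2)\ge c\sigma^2M^2$. Undoing the dilation completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{mesh}}\label{A1}
\begin{proof}
The fate of a dart depends only on earlier accepted points within distance $4$. Call a sequence of darts a chain if their times increase and consecutive positions are within distance $4$. The expected number of chains of $n$ darts before time $T$, with a specified end in a given unit cube, is at most $(CT)^n/n!$. So almost surely each dart depends on finitely many others, and the process is well defined. The rule commutes with rigid motions, which gives (M2).

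By (i), accepted points are at least $1$ apart. If $y$ is a hole, the points of $B(y,1)$ violating (ii) therefore lie within $\delta$ of a bounded number of hyperplanes. Fix $\delta$ so that they fill at most half of $B(y,1)$. As long as a unit cube contains a hole, points are then accepted within distance $1$ of the cube at rate at least $c$. Only boundedly many such points fit. Hence
\begin{equation}\label{hole}
\PP(\text{a given unit cube contains a hole at time }T)\le Ce^{-cT}.
\end{equation}
The final set thus has no holes, and it is almost surely in general position. Its Delaunay simplices have circumradius less than $2$. Order the vertices of one of them by arrival time. By (ii), each is at distance at least $\delta$ from the affine hull of its predecessors, so the volume is at least $\delta^d/d!$. This gives (M1).

Let $Z_j$ consist of the darts over $j+[0,1)^d$, and resample $Z_0$. For large $a$ put $T=c'a$. A chain from the resampled cube to the exterior of $B(0,a)$ has at least $a/5$ darts. If $c'$ is small, such a chain exists before time $T$, in the union of the two dart processes, with probability at most $Ce^{-ca}$. If there is none, the two accepted sets agree outside $B(0,a)$ at time $T$. By \eqref{hole}, except with probability $Ca^de^{-cT}$, neither set has a hole in $B(0,a+6)$ at that time. Then nothing more is accepted in $B(0,a+5)$. Later darts outside this ball see only points outside $B(0,a)$, so by induction along chains they have the same fate in both processes. The final sets therefore agree outside $B(0,a)$, and the non-common Delaunay simplices lie in $B(0,a+4)$. This gives (M3).

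Random splitting preserves conformity, (M1) and (M2). For (M3), add to $Z_j$ a sequence of fair coins. Assign them to the elements with barycentre in $j+[0,1)^d$, in the lexicographic order of the barycentres. This increases $R_j$ by at most a constant.
\end{proof}

\subsection{Proof of Lemma~\ref{weighted}}\label{A2}
\begin{proof}
By truncating $\log\omega$ we may assume that it is bounded. Let $\alpha\le1$. Since $S$ has a Gaussian kernel, $\|\omega S\omega^{-1}-S\|\le C\alpha$. It follows that $|b_\lambda(u,v)|\le C\|u\|_{1,\omega}\|v\|_{1,1/\omega}$, and that for small $\alpha$,
\[
\re b_\lambda(v,\omega^2\bar v)\ge b_\lambda(\omega v,\omega\bar v)-C\alpha\|v\|_{1,\omega}^2\ge c\|v\|_{1,\omega}^2 .
\]
Thus $\|G_\lambda F\|_{1,\omega}\le C\|F\|_{0,\omega}$. Taking $F=\partial^\nu Hw$ proves the first bound in \eqref{w1}.

Now let $v\in X_h$, and let $\omega_\tau$ be a value of $\omega$ on an element $\tau$. On $\tau$ we have $\omega^2-\omega_\tau^2=O(\alpha t\omega_\tau^2)$ and $(I-I_h)(\omega^2\bar v)=(I-I_h)((\omega^2-\omega_\tau^2)\bar v)$. An inverse inequality gives
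\[
\|(I-I_h)(\omega^2\bar v)\|_{1,1/\omega}\le C\alpha\|v\|_{1,\omega}.
\]
Hence $\re b_\lambda(v,I_h(\omega^2\bar v))\ge c\|v\|_{1,\omega}^2$ for small $\alpha$. Apply this to $v=G_{\lambda,h}Hw-I_hz$, where $z=G_\lambda Hw$. Galerkin orthogonality gives
\[
\|E_\lambda Hw\|_{1,\omega}\le C\|z-I_hz\|_{1,\omega}\le Ct^p\|z\|_{p+1,\omega},
\]
which proves \eqref{w1}. The identity $(E_\lambda Hw,Hw')=b_\lambda(E_\lambda Hw,E_\lambda Hw')$ then gives \eqref{w2}. Finally, $(1+r)^{\pm2}$ is comparable to $(1+\alpha r/2)^{\pm2}$, whose logarithm has gradient at most $\alpha$.
\end{proof}

\subsection{Proof of Lemma~\ref{domain}}\label{A3}
\begin{proof}
Trace and elliptic regularity constants of the dilated domain are uniform in $k\ge1$.

\textbf{Step 1}. Write $v=v_0+v_1$, where $v_0\in H_0^1(\Omega)$ and $-\Delta v_1+v_1=0$. This splitting is orthogonal in $H^1$. By duality and $H^2$ regularity, $\|v_1\|\le C\|v\|_{L^2(\Gamma)}$. The bound on the symbol in \S\ref{scaling} gives $\|\nabla v_0\|^2+\|Kv_0\|^2\ge3\|v_0\|^2$. Hence
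\[
\|v\|_{H^1}^2+\|Kv\|^2\ge\|v_0\|_{H^1}^2+\|Kv\|^2\ge4\|v\|^2-C\|v_1\|(\|v\|+\|v_1\|).
\]
Young's inequality gives $\|\nabla v\|^2+\|Kv\|^2\ge2\|v\|^2-C\|v\|^2_{L^2(\Gamma)}$. For any $\lambda\in[1,\frac32]$ it follows that
\[
\re b_\lambda^\Omega(v,\bar v)\ge\tfrac18\|\nabla v\|^2+\tfrac14\|v\|^2-C\|v\|_{L^2(\Gamma)}^2 .
\]
The imaginary part is $\sqrt\lambda\,\|v\|_{L^2(\Gamma)}^2$, so the form is coercive.

\textbf{Step 2}. Since $S$ is smoothing, elliptic regularity gives $\|G_\lambda^\Omega F\|_{H^{p+1}}\le CN(F)$. By C\'ea's lemma and (V1), $e_F=(G_\lambda^\Omega-G^\Omega_{\lambda,h})F$ satisfies $\|e_F\|_{H^1}\le Ct^pN(F)$. Also $F'(e_F)=b_\lambda^\Omega(e_F,e_{F'})$. The operator $G_1^\Omega-G_\lambda^\Omega:V'\to V$ has norm at most $C(\lambda-1)\le Ct^{2p}$. This proves \eqref{D}.

\textbf{Step 3}. Let $w$ be supported in $\{r\ge\ell\}$. Put $z=G_{\lambda,h}Kw$, $\delta=e^{-\alpha\ell}\|w\|$ and $U=\{x\in\R^d:r(x)\le4\}$. Lemma~\ref{weighted} with $\omega=e^{\alpha(\ell-r)_+}$ gives
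\[
\|z\|_{H^1(U)}+\|Sz\|_{L^2(U)}+\|Kw\|_{L^2(U)}\le C\delta .
\]
Let $\chi=\min(1,(r-2)_+)$. For $v$ in $X_h$ or $V_h$, put $v^0=I_h(\chi v)$. For small $t$, (V2) shows that $v^0\in X_h\cap V_h$. The difference $v-v^0$ is supported in $U$, and an inverse inequality bounds its $H^1$ norm by $C$ times the $H^1$ norm of $v$ on $U$. In particular, $\|z-z^0\|_{H^1(\R^d)}\le C\delta$.

For $v\in V_h$ we therefore have
\[
b^\Omega_\lambda(z^0,v^0)=b_\lambda(z^0,v^0)=(Kw,v^0)+O(\delta)\|v\|_{H^1}.
\]
Both $b_\lambda^\Omega(z^0,v-v^0)$ and $(Kw,v-v^0)$ are $O(\delta)\|v\|_{H^1}$. Coercivity gives
\[
\|G^\Omega_{\lambda,h}Kw-z^0\|_{H^1(\Omega)}\le C\delta .
\]
The same argument without $I_h$ compares $G_1^\Omega Kw$ with $\chi G_1Kw$. Both cut-off functions vanish on $\Gamma$, and \eqref{compare} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{waves}}\label{A4}
\begin{proof}
By density we may assume that $g$ is smooth, so that $\phi\in H^2(\Omega)$. Testing \eqref{damped} with $\bar\phi$ and taking imaginary and then real parts, we find
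\begin{equation}\label{energy}
\|\phi\|_{H^1}\le C\eta^{-1/2},\quad\|P\phi\|\le C\eta^{1/2},\quad\|\phi\|_{L^2(\Gamma)}+\|\partial_n\phi\|_{L^2(\Gamma_R)}\le C .
\end{equation}
In particular, $\|P\phi\|\,\|\phi\|_{H^1}+k^{-1}\|\phi\|_{H^1}^2\le C$.

\textbf{Step 1} (the boundary strip). We use Rellich multipliers; compare the strip estimates for eigenfunctions in \cite{HT}. For a smooth real vector field $X$,
\begin{multline*}
\int_\Gamma X\cdot n\,(|\nabla\phi|^2-|\phi|^2)-2\re\int_\Gamma\partial_n\phi\,X\cdot\nabla\bar\phi\\
=\int_\Omega\operatorname{div}X\,(|\nabla\phi|^2-|\phi|^2)-2\re\sum_{i,j}\int_\Omega\partial_iX_j\,\partial_i\phi\,\partial_j\bar\phi+2\re\int_\Omega P\phi\,X\cdot\nabla\bar\phi .
\end{multline*}
Choose a cutoff $0\le\vartheta\le1$, equal to $1$ for $r\le ck$ and supported in a collar where $r$ is smooth. On this collar, $|\nabla\vartheta|+|\nabla^2r|\le C/k$. Take $X=\vartheta\nabla r$ near $\Gamma_D$ and $X=0$ near $\Gamma_R$. The identity then gives $\|\partial_n\phi\|_{L^2(\Gamma_D)}\le C$.

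Write $\partial_r=\nabla r\cdot\nabla$ and define
\[
I_0=\int_\Omega\vartheta\rho^{-4}|\phi|^2,\qquad I_1=\re\int_\Omega\vartheta\rho^{-3}\bar\phi\,\partial_r\phi,\qquad I_2=\int_\Omega\vartheta\rho^{-2}|\partial_r\phi|^2 .
\]
Use the identity with $X=\vartheta(1-\rho^{-1})\nabla r$, which vanishes on $\Gamma$. Separately, multiply $P\phi$ by $\vartheta\rho^{-2}\bar\phi$ and integrate by parts. By \eqref{energy}, the two results are
\[
\int_\Omega\vartheta\rho^{-2}(|\nabla\phi|^2-|\phi|^2)=2I_2+O(1),\qquad\int_\Omega\vartheta\rho^{-2}(|\nabla\phi|^2-|\phi|^2)=2I_1+O(1).
\]
A further integration by parts gives $I_1=\frac32I_0+O(1)$. Therefore
\[
2I_1\le2\sqrt{I_0I_2}\le\tfrac32I_0+\tfrac23I_2=\tfrac53I_1+O(1),
\]
and so $I_0\le C$. Where $\vartheta<1$ we have $\rho\ge ck$. Hence $\|\rho^{-2}\phi\|\le C$. The first two bounds on $w=K\phi$ follow.

\textbf{Step 2} (the equation on $\R^d$). By Green's formula, the zero extension of $\phi$ satisfies $P(1_\Omega\phi)=1_\Omega P\phi+\nu$, where
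\[
\nu(v)=\int_\Gamma(v\,\partial_n\phi-\phi\,\partial_nv).
\]
Both densities are bounded in $L^2(\Gamma)$. Put $Y_1=K(1_\Omega P\phi)$ and $Y_2=K\nu$. Then $\|Y_1\|\le C\eta^{1/2}$. By the trace theorem,
\[
|(\rho^2Y_2,v)|=|\nu(K\rho^2v)|\le C\|K\rho^2v\|_{2,\rho^{-2}}\le C\|v\| .
\]

\textbf{Step 3} (the pointwise bound). Let $\Phi$ be the kernel of $K(P+\ii\eta)^{-1}$ on $\R^d$, so that $w=\Phi*(\eta^{1/2}1_\Omega\psi+\nu)$. Plancherel's theorem gives $\|\Phi\|\le C\eta^{-1/2}$. The fundamental solution of $P+\ii\eta$ is bounded by $C|x|^{(1-d)/2}$, uniformly in $\eta\in(0,1]$. Hence
\[
|\Phi(x)|+|\nabla\Phi(x)|\le C(1+|x|)^{(1-d)/2}.
\]
Since $|\Gamma\cap B(x,a)|\le C\min(a,k)^{d-1}$, we conclude that
\[
|w(x)|\le C+C\Big(\int_\Gamma(1+|x-y|)^{1-d}\,dy\Big)^{1/2}\le C(1+\log k)^{1/2}\le CL^{1/2}.\qedhere
\]
\end{proof}

\end{document}
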